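\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{qone}{Question~1}
\newtheorem*{qtwo}{Question~2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\sub}{\subseteq}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\title{Optimal extension operators below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_n(\kappa)$ be the compact space of subsets of $\kappa$ with at most $n$ elements. Avil\'es and Marciszewski computed the least norm of an extension operator from $C(\sigma_m(\kappa))$ to $C(\sigma_n(\kappa))$ for $\kappa \leq \aleph_1$ and for $\kappa \geq \aleph_\omega$. We treat the remaining cardinals. For $\kappa = \aleph_k$, the least norm is at most $\sum_{i \leq \min(m,k)} 2^i \binom{n-m+i-1}{i}$. Equality holds in $\ZFC$ if $\min(m,k) \leq 3$, and it always holds under $\GCH$. If $\min(m,k) \geq 4$ and $n$ is large, then equality is independent of $\ZFC$. We also compute the Banach--Mazur distance from $C(\sigma_n(\omega_k))$ to $c_0(\omega_k)$ under $\GCH$, and we show in $\ZFC$ that it is $2n^2+1$ for $k=1$.
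\end{abstract}

\maketitle

\section{Introduction}

Several classical theorems on separable spaces of continuous functions remain true, with worse constants, at each of the cardinals $\aleph_1, \aleph_2, \ldots$, and then fail at $\aleph_\omega$. This paper is about the exact values of such constants. We compute a number of them, and we show that others depend on the model of set theory.

If $L$ is a closed subset of a compact space $K$, then an \emph{extension operator} is a bounded linear map $T \colon C(L) \to C(K)$ such that $Tg \restriction L = g$ for all $g \in C(L)$. The compact spaces that we consider are
\[
  \sigma_n(X) = \{A \sub X \mid |A| \leq n\},
\]
where $X$ is infinite, $n < \omega$, and the topology is inherited from $2^X$. They are the basic examples in two parts of nonseparable Banach space theory.
\begin{itemize}
  \item By the Borsuk--Dugundji theorem, there is an extension operator of norm $1$ whenever $L$ is nonempty and metrizable. Corson and Lindenstrauss \cite{CL} showed that, for $L = \sigma_1(X)$ with $X$ uncountable, the least norm can be any odd positive integer, depending on $K$.
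  \item Marciszewski \cite{Mar} showed that $C(K)$ is isomorphic to a space of the form $c_0(\Gamma)$ if and only if $K$ embeds into some $\sigma_n(X)$.
\end{itemize}

For $1 \leq m < n < \omega$ and an ordinal $\alpha$, let $\eta_\alpha(m,n)$ be the infimum of the norms of extension operators from $C(\sigma_m(\omega_\alpha))$ to $C(\sigma_n(\omega_\alpha))$. In \cite{AM}, Avil\'es and Marciszewski obtain the following values.
\begin{itemize}
  \item $\eta_0(m,n) = 1$.
  \item $\eta_1(m,n) = 2(n-m)+1$.
  \item $\eta_\alpha(m,n) = \sum_{j \leq m} \binom{n}{j}\binom{n-j-1}{m-j}$ for all $\alpha \geq \omega$.
\end{itemize}
As an application of their study of these spaces, they prove that there is no extension operator between two distinct concentric balls of a nonseparable Hilbert space in the weak topology. Their results leave the following question open.

\begin{qone}
  What is $\eta_k(m,n)$ for $2 \leq k < \omega$?
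\end{qone}

For $r < \omega$ and $1 \leq \ell < \omega$, put
\[
  N(r,\ell) = \sum_{i=0}^{r} 2^i \binom{\ell+i-1}{i},
\]
and put $N(r,0) = 1$. Our answer to Question 1 is as follows.

\begin{thma}
  Suppose that $1 \leq k < \omega$ and $1 \leq m < n < \omega$. Let $r = \min(m,k)$ and $\ell = n-m$.
  \begin{enumerate}
    \item $(\ell/r)^r \leq \eta_k(m,n) \leq N(r,\ell)$.
    \item If $r \leq 3$, or $\ell \leq 2$, or $\beth_{r-1} < \aleph_k$, then $\eta_k(m,n) = N(r,\ell)$. In particular, $\GCH$ implies this equality in all cases.
    \item If $r \geq 4$ and $n$ is sufficiently large in terms of $m$ and $k$, then the equality $\eta_k(m,n) = N(r,\ell)$ is independent of $\ZFC$.\footnote{As usual, independence statements presuppose the consistency of $\ZFC$.}
  \end{enumerate}
\end{thma}

Thus $\ZFC$ determines all of the values at $\aleph_2$ and $\aleph_3$. For instance, $\eta_2(m,m+\ell) = 2\ell^2+4\ell+1$ for all $m \geq 2$. From $\aleph_4$ on, $\ZFC$ still determines the order of growth in $n$, but for $m \geq 4$ it does not determine the values, even asymptotically (see Theorem \ref{thm: equivalence}).

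We next consider $c_0(\Gamma)$. Write $d(E,F)$ for the Banach--Mazur distance between $E$ and $F$. The closest earlier results are these.
\begin{itemize}
  \item In \cite{GKL}, Godefroy, Kalton, and Lancien prove that $C(K)$ is isomorphic to some $c_0(\Gamma)$ whenever $K$ is an Eberlein compact space of finite height and of weight less than $\aleph_\omega$. By \cite{Mar}, this fails at $\aleph_\omega$.
  \item In \cite{CG}, Candido and Galego prove that $d(C(K),c_0(\Gamma)) \geq 2n+1$ if the $n^{\mathrm{th}}$ derived set of $K$ is nonempty, and that $d(C(\sigma_n(\omega)),c_0) = 2n+1$. The value $d(c,c_0)=3$ is due to Cambern \cite{Cam}.
  \item In \cite{ACGJM}, Argyros, Castillo, Granero, Jim\'enez, and Moreno extend Sobczyk's theorem by proving that an isometric copy of $c_0(\omega_k)$ in a weakly compactly generated space is the range of a projection of norm at most $2^{k+1}$.
\end{itemize}

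\begin{qtwo}
  How do the optimal constants in these results depend on the weight?
\end{qtwo}

We answer this for projections. For Banach--Mazur distances we answer it for the spaces $\sigma_n(\omega_k)$, using an assumption on cardinal arithmetic when $2 \leq k \leq n-2$.

\begin{thmb}
  Suppose that $1 \leq k,n < \omega$.
  \begin{enumerate}
    \item We have
    \[
      d\big(C(\sigma_n(\omega_k)), c_0(\omega_k)\big) \leq \sum_{j=0}^{k+1} 2^j \binom{n}{j},
    \]
    with equality if $n \leq k+1$ or $\beth_{k-1} < \aleph_k$. In particular, $\ZFC$ proves that $d(C(\sigma_n(\omega_1)),c_0(\omega_1)) = 2n^2+1$.
    \item The weakly compactly generated space $C(\sigma_{k+1}(\omega_k))$ contains an isometric copy of $c_0(\omega_k)$ onto which the least norm of a projection is exactly $2^{k+1}$.
  \end{enumerate}
\end{thmb}

Let us indicate how the proofs go. Section \ref{sec: free} collects what we need about free sets for set mappings. The use of free sets to bound operator norms from below comes from \cite{Mar} and \cite{AM}.

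In Section \ref{sec: nested}, we construct our operators. We use the iterated re-enumeration of initial segments of $\omega_k$ that underlies Kuratowski's characterization of the alephs \cite{Kur}. It yields an expansion of each point mass into finite differences, and a truncation of this expansion is an extension operator. For $m \leq k$ this is the inclusion--exclusion operator of \cite{AM}. For $m > k$ its norm is bounded in terms of $k$ and $n-m$ alone.

Section \ref{sec: independence} shows that these operators are optimal for all $n$ if and only if a free set relation holds for all $n$. The main point is that a set mapping with no large free sets allows one to discard a positive proportion of the terms in the expansion. Theorem A then follows from theorems of Hajnal, M\'at\'e, Komj\'ath, and Shelah, which account for the threshold between $3$ and $4$. In Section \ref{sec: distances}, we carry the expansion one step further and prove Theorem B.

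\subsection{Notation and conventions}

Banach spaces are real. The sets of subsets of $X$ of size $r$, of size at most $r$, and of finite size are denoted $[X]^r$, $[X]^{\leq r}$, and $[X]^{<\omega}$. We let $\beth_0 = \aleph_0$ and $\beth_{i+1} = 2^{\beth_i}$.

The point mass at $A \in \sigma_n(X)$ is $\delta_A$. Finite linear combinations of point masses are regarded as functionals on $C(\sigma_n(X))$; the norm of such a functional is the sum of the absolute values of its masses. For finite $C \sub X$, let $\chi_C$ be the indicator function of the clopen set $\{A \mid C \sub A\}$. By the Stone--Weierstrass theorem, these functions span a dense subspace of $C(\sigma_n(X))$. Consequently, for all $g \in C(\sigma_n(X))$ and $\eps > 0$, there is a finite $S \sub X$ such that $|g(A)-g(A')| < \eps$ whenever $A \cap S = A' \cap S$.

\section{Set mappings and free sets} \label{sec: free}

We begin by recalling the free set relation and proving two variants of it.

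\begin{definition}
  Suppose that $1 \leq r < \omega$ and $f$ is a function on $[X]^r$ whose values are finite sets. A set $A \sub X$ is \emph{free} for $f$ if $f(B) \cap A \sub B$ for all $B \in [A]^r$. We write $(\kappa,r,\omega) \to n$ if every $f \colon [\kappa]^r \to [\kappa]^{<\omega}$ has a free set of size $n$.
\end{definition}

This relation is preserved by increasing $\kappa$ or decreasing $n$.

\begin{fact} \label{fact: free}
  Suppose that $1 \leq r,k < \omega$.
  \begin{enumerate}
    \item $(\aleph_r,r,\omega) \to r+1$ (Kuratowski \cite{Kur}), and in fact $(\aleph_r,r,\omega) \to r+2$ (Gillibert; see \cite{GW}).
    \item If $r \leq 3$, then $(\aleph_r,r,\omega) \to n$ for all $n < \omega$ (L\'az\'ar for $r=1$, Hajnal and M\'at\'e \cite{HM} for $r=2$, Hajnal for $r=3$; see \cite{EHMR}).
    \item There is an integer $t_k$ such that the failure of $(\aleph_k,4,\omega) \to t_k$ is consistent with $\ZFC$ (Komj\'ath and Shelah \cite{KS}).
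  \end{enumerate}
\end{fact}

\begin{remark} \label{remark: smaller}
  Suppose that $S \colon [X]^{\leq r} \to [X]^{<\omega}$, and let $f(B) = \bigcup_{C \sub B} S(C)$ for $B \in [X]^r$. If $A$ is free for $f$ and $|A| > r$, then $S(C) \cap A \sub C$ for all $C \in [A]^{\leq r}$. Indeed, given $x \in A \setminus C$, we can extend $C$ to some $B \in [A \setminus \{x\}]^r$, and then $x \notin f(B)$. In particular, if $1 \leq r' \leq r < n$, then $(\kappa,r,\omega) \to n$ implies $(\kappa,r',\omega) \to n$.
\end{remark}

\begin{lemma} \label{lemma: bounded}
  Suppose that $Z$ is infinite, $1 \leq r < \omega$, and $f$ is a function on $[Z]^r$ whose values have size at most $p < \omega$. Then $f$ has an infinite free set.
\end{lemma}

\begin{proof}
  We may assume that $Z$ is ordered in type $\omega$. Color each $E = \{x_0 < \cdots < x_r\} \sub Z$ by the set $\{i \leq r \mid x_i \in f(E \setminus \{x_i\})\}$. By Ramsey's theorem, there is an infinite homogeneous set $H$. Suppose that its color contains some $i$. Choose $B \in [H]^r$ for which more than $p$ elements $x \in H \setminus B$ occupy position $i$ in $B \cup \{x\}$. All of these lie in $f(B)$, which is impossible. Hence the color is empty, and $H$ is free.
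\end{proof}

The next lemma adds parameters to a theorem of Erd\H{o}s and Hajnal \cite{EH}. Its proof follows the usual proof of the Erd\H{o}s--Rado theorem.

\begin{definition}
  If $A$ is a finite set of ordinals, then $\mc{D}_r(A)$ is the family of all sets $I \cup B$, where $I$ is a (possibly empty) initial segment of $A$ and $B \in [A]^{\leq r}$.
\end{definition}

\begin{lemma} \label{lemma: initial}
  Suppose that $1 \leq r,n < \omega$, $\kappa > \beth_{r-1}$ is a cardinal, and $S \colon [\kappa]^{<\omega} \to [\kappa]^{<\omega}$. Then there is $A \in [\kappa]^n$ such that $S(D) \cap A \sub D$ for all $D \in \mc{D}_r(A)$. In particular, $(\kappa,r,\omega) \to n$.
\end{lemma}

\begin{proof}
  By enlarging its values, we may assume that $S$ is $\sub$-monotone.

  Recall that, if $\lambda$ is infinite, $\theta = (2^\lambda)^+$, and $c \colon [\theta]^{<\omega} \to \omega$, then there is $H \sub \theta$ of order type $\lambda^+$ such that, for finite $F \sub H$ and $\beta \in H$ above $F$, the value $c(F \cup \{\beta\})$ depends only on $F$. To see this, take an elementary submodel $M$ of a large enough $H(\chi)$ such that $c \in M$, $M$ is closed under $\lambda$-sequences, and $\zeta = M \cap \theta \in \theta$. By elementarity, we can recursively choose an increasing sequence $\langle x_\xi \mid \xi < \lambda^+ \rangle$ below $\zeta$ with $c(F \cup \{x_\xi\}) = c(F \cup \{\zeta\})$ for every finite set $F$ of earlier terms.

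  Apply this $r-1$ times, starting with the coloring $F \mapsto |S(F)|$ on $\beth_{r-1}^+$ and passing each time to the induced coloring $F \mapsto c(F \cup \{\beta\})$. We obtain a set $H$ of order type $\omega_1$ such that, for finite $I \sub H$ and $B \in [H]^r$ above $I$, the number $|S(I \cup B)|$ depends only on $I$ and $\min B$. Call it $e(I,\min B)$.

  Now choose uncountable sets $H \supseteq H_0 \supseteq H_1 \supseteq \cdots$ and points $z_i \in H_i$ such that $H_i$ lies above $\{z_j \mid j < i\}$ and $e(I,\cdot)$ is constant on $H_i$ for each $I \sub \{z_j \mid j < i\}$. Let $Z = \{z_i \mid i < \omega\}$. For every finite $I \sub Z$, the size of $S(I \cup B)$ is the same for all $B \in [Z]^r$ above $I$.

  By Lemma \ref{lemma: bounded}, we can therefore choose infinite sets $Z \supseteq Z_0 \supseteq \cdots \supseteq Z_{n-1}$, with $a_i = \min Z_i$, such that $Z_i$ lies above $I_i = \{a_j \mid j < i\}$ and is free for the map $B \mapsto S(I_i \cup B)$ on $[Z_i]^r$. Let $A = \{a_i \mid i < n\}$. Suppose that $D \in \mc{D}_r(A)$ and $x \in A \setminus D$. Write $D = I_i \cup B$ with $i<n$ and $B \in [Z_i]^{\leq r}$. Then $x \in Z_i$. Extending $B$ to an $r$-element subset of $Z_i \setminus \{x\}$ and using monotonicity, we see that $x \notin S(D)$.
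\end{proof}

A partite version of the free set relation needs no assumption on cardinal arithmetic. A \emph{transversal} of pairwise disjoint sets $A_1,\ldots,A_r$ is a set consisting of one point from each.

\begin{lemma} \label{lemma: boxes}
  Suppose that $1 \leq r,q < \omega$ and $S$ is a function on $[\omega_r]^r$ whose values are finite sets. Then there are pairwise disjoint $A_1,\ldots,A_r \in [\omega_r]^q$ such that $S(B) \cap \bigcup_i A_i \sub B$ for every transversal $B$.
\end{lemma}

\begin{proof}
  We use a standard polarized partition relation: if $p,h < \omega$ and $|Y_i| = \aleph_{h+i}$ for $1 \leq i \leq r$, then every coloring of $Y_1 \times \cdots \times Y_r$ with $\aleph_h$ colors is constant on a product of $p$-element sets. For $r=1$ this is the pigeonhole principle. For $r>1$, assign to each $y \in Y_2 \times \cdots \times Y_r$ a set $P \in [Y_1]^p$ such that $P \times \{y\}$ is monochromatic, together with its color. This assignment takes at most $\aleph_{h+1}$ values, so induction on $r$ applies.

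  Taking $Y_i = \omega_i \setminus \omega_{i-1}$, we obtain boxes of every finite size on whose transversals $|S(B)|$ is constant. We need this constant not to depend on the size of the box. So, for $y \in Y_2 \times \cdots \times Y_r$, choose an integer $c(y)$ that is the color of $(x,y)$ for uncountably many $x \in Y_1$. Repeat this with the coloring $c$, choosing a value taken on $\aleph_2$ many points of $Y_2$, and so on. After $r$ steps we have a single integer $c_*$ such that, for $\aleph_r$ many $y_r$, for $\aleph_{r-1}$ many $y_{r-1}$, \dots, for $\aleph_1$ many $y_1$, we have $|S(\{y_1,\ldots,y_r\})| = c_*$.

  Every subset of $Y_1 \times \cdots \times Y_r$ that is large in this iterated sense contains a product of $p$-element sets, for every $p < \omega$. This is clear for $r=1$. For $r>1$, each of the $\aleph_r$ many large sections contains such a product by induction. There are only $\aleph_{r-1}$ such products, so one of them lies in $p$ different sections.

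  Fix $p > c_* q^{r+1} + q$ and sets $P_i \in [Y_i]^p$ with $|S(B)| = c_*$ for all of their transversals $B$. Choose $A_i \in [P_i]^q$ uniformly and independently at random, and let $A = \bigcup_i A_i$. Given that a transversal $B$ is contained in $A$, any fixed $x \notin B$ belongs to $A$ with probability at most $q/p$. The expected number of pairs $(B,x)$ such that $B \sub A$ is a transversal and $x \in (S(B) \cap A) \setminus B$ is thus at most $q^r c_* q/p < 1$. Hence some choice has no such pair.
\end{proof}

\section{Nested orders and extension operators} \label{sec: nested}

In this section, we prove the upper bound in Theorem A. We first record the properties of $N(r,\ell)$ that we will use. Note that $N(r,\ell) = 2^r\ell^r/r! + O(\ell^{r-1})$ for fixed $r \geq 1$.

\begin{proposition} \label{prop: N}
  If $r,\ell \geq 1$, then
  \[
    N(r,\ell) = N(r,\ell-1) + 2N(r-1,\ell) = \sum_{j=0}^r \binom{r+\ell}{j}\binom{r+\ell-j-1}{r-j}.
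  \]
\end{proposition}

\begin{proof}
  The first equality follows from Pascal's rule. The sum on the right is the coefficient $G(r,\ell)$ of $z^r$ in $(1+z)^{r+\ell}(1-z)^{-\ell}$. Writing one factor $1+z$ as $(1-z)+2z$, we get $G(r,\ell) = G(r,\ell-1) + 2G(r-1,\ell)$. Since $G(0,\ell) = G(r,0) = 1$, it follows that $G = N$.
\end{proof}

\begin{definition} \label{def: nested}
  A \emph{nested system of depth $h$} on a set $X$ consists of sets $W_B \sub X \setminus B$ for $B \in [X]^{\leq h}$ and linear orders $<_B$ of $W_B$ for $|B| < h$ such that
  \begin{enumerate}
    \item $W_\emptyset = X$;
    \item if $|B| < h$ and $x \in W_B$, then $W_{B \cup \{x\}} = \{y \in W_B \mid y <_B x\}$;
    \item if $j \leq h$ and $D \sub X$ is finite with $|D| \geq j$, then there is exactly one $B \in [D]^j$ with $D \setminus B \sub W_B$.
  \end{enumerate}
\end{definition}

For example, a linear order on $X$ gives a nested system of any depth: let $W_B$ be the set of points below every element of $B$, with the induced order. By (3), in any nested system each nonempty set of size at most $h$ can be written in exactly one way as $B \cup \{x\}$ with $x \in W_B$.

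\begin{proposition} \label{prop: nested}
  For every $k < \omega$, there is a nested system of depth $k+1$ on $\omega_k$ such that $W_B$ is finite whenever $|B| = k+1$.
\end{proposition}

\begin{proof}
  We define $W_B$ by recursion on $|B|$, maintaining clause (3) and the inequality $|W_B| < \aleph_{k+1-|B|}$. Let $W_\emptyset = \omega_k$. Suppose that $j \leq k$ and that sets of size $j$ have been handled. For $|B| = j$, let $<_B$ well-order $W_B$ in type $|W_B|$. By (3) for $j$, each set of size $j+1$ is uniquely of the form $B \cup \{x\}$ with $x \in W_B$, so clause (2) can serve as a definition. Proper initial segments of $<_B$ have size less than $\aleph_{k-j}$, as required.

  To check (3) for $j+1$, suppose that $B \cup \{x\} \sub D$, where $|B| = j$ and $x \in W_B$. Then $D \setminus (B \cup \{x\}) \sub W_{B \cup \{x\}}$ if and only if $D \setminus B \sub W_B$ and $x$ is the $<_B$-largest element of $D \setminus B$. By (3) for $j$, exactly one pair $(B,x)$ has this property.
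\end{proof}

For disjoint finite sets $B$ and $I$, define the finite difference
\[
  \Delta(B,I) = \sum_{C \sub B} (-1)^{|B \setminus C|}\, \delta_{C \cup I}.
\]
Then $\|\Delta(B,I)\| = 2^{|B|}$, and
\begin{equation} \label{eq: moments}
  \Delta(B,I)(\chi_C) = \begin{cases} 1 & \text{if } B \sub C \sub B \cup I, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
Also, $\Delta(B \cup \{x\},I) = \Delta(B,I \cup \{x\}) - \Delta(B,I)$ for $x \notin B \cup I$. In a nested system of depth $h$, we therefore have the telescoping identity
\begin{equation} \label{eq: telescope}
  \Delta(B,J) = \Delta(B,\emptyset) + \sum_{x \in J} \Delta\big(B \cup \{x\}, J \cap W_{B \cup \{x\}}\big)
\end{equation}
whenever $|B| < h$ and $J \sub W_B$ is finite.

\begin{lemma} \label{lemma: expansion}
  Given a nested system of depth $h$ on $X$, for all $j \leq h$ and all finite $A \sub X$ we have
  \[
    \delta_A = \sum_{B \sub A,\ |B| < j} \Delta(B,\emptyset) + \sum_{B \in [A]^j} \Delta(B, A \cap W_B).
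  \]
\end{lemma}

\begin{proof}
  For $j=0$ this says that $\delta_A = \Delta(\emptyset,A)$. To pass from $j$ to $j+1$, apply \eqref{eq: telescope} to each term of the second sum. The pairs $(B,x)$ with $B \in [A]^j$ and $x \in A \cap W_B$ correspond bijectively to the elements $B \cup \{x\}$ of $[A]^{j+1}$.
\end{proof}

\begin{definition}
  An \emph{$m$-kernel} on $X$ is a family $\langle \mu_A \mid A \in [X]^{<\omega} \rangle$ of finite linear combinations of point masses on $\sigma_m(X)$ such that
  \begin{enumerate}
    \item $\mu_A = \delta_A$ whenever $|A| \leq m$;
    \item for each finite $C \sub X$, there is a finite $S \sub X$ such that $\mu_A(\chi_C)$ depends only on $A \cap S$.
  \end{enumerate}
\end{definition}

\begin{remark} \label{remark: kernel}
  Suppose that $\langle \mu_A \rangle$ is an $m$-kernel, $n>m$, and $\|\mu_A\| \leq M$ for all $A \in \sigma_n(X)$. Then $Tg(A) = \mu_A(g)$ defines an operator of norm at most $M$ from $C(\sigma_m(X))$ to the bounded functions on $\sigma_n(X)$. It takes each $\chi_C$ to a continuous function, so by density its range lies in $C(\sigma_n(X))$. By (1), it is an extension operator.
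\end{remark}

For the rest of this section, fix $1 \leq m,k < \omega$ and a nested system on $\omega_k$ as in Proposition \ref{prop: nested}, and let $r = \min(m,k)$. For $B \in [\omega_k]^r$ and finite $A \sub \omega_k$, let
\[
  I_B(A) = \{x \in A \cap W_B \mid |A \cap W_{B \cup \{x\}}| < m-r\}.
\]
This consists of the first $m-r$ elements of $A \cap W_B$, or of all of them if there are fewer. Define
\begin{equation} \label{eq: kernel}
  \mu_A = \sum_{B \sub A,\ |B| < r} \Delta(B,\emptyset) + \sum_{B \in [A]^r} \Delta(B,I_B(A)).
\end{equation}

\begin{theorem} \label{thm: upper}
  The family \eqref{eq: kernel} is an $m$-kernel, and $\|\mu_A\| \leq N(r,|A|-m)$ whenever $|A| \geq m$. Consequently, $\eta_k(m,n) \leq N(r,n-m)$ for all $n > m$.
\end{theorem}

\begin{proof}
  Every point mass in \eqref{eq: kernel} is at a set of size at most $m$. If $|A| \leq m$, then $I_B(A) = A \cap W_B$ for all $B \in [A]^r$, so $\mu_A = \delta_A$ by Lemma \ref{lemma: expansion}.

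  Fix a finite set $C$. By \eqref{eq: moments}, only the terms with $B \sub C$ contribute to $\mu_A(\chi_C)$. The contribution of $B$ is determined by whether $B \sub A$ and, when $|B| = r$, by whether $C \setminus B \sub I_B(A)$. If $r = m$, then $I_B(A)$ is always empty. If $r < m$, then $r = k$, so $W_{B \cup \{x\}}$ is finite for each $x \in W_B$. Whether $x \in I_B(A)$ then depends only on the intersection of $A$ with the finite set $W_{B \cup \{x\}} \cup \{x\}$. Thus we have an $m$-kernel.

  To estimate its norm, define $\nu(B,J)$ for $|B| \leq r$ and finite $J \sub W_B$ by downward recursion on $|B|$. If $|B| = r$, let $\nu(B,J) = \Delta(B,I_B(J))$. If $|B| < r$, let
  \[
    \nu(B,J) = \Delta(B,\emptyset) + \sum_{x \in J} \nu\big(B \cup \{x\}, J \cap W_{B \cup \{x\}}\big).
  \]
  Unwinding the recursion as in Lemma \ref{lemma: expansion} gives $\nu(\emptyset,A) = \mu_A$. By \eqref{eq: telescope} and downward induction, $\nu(B,J) = \Delta(B,J)$ whenever $|B|+|J| \leq m$.

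  \begin{claim}
    If $|B| = j \leq r$ and $j + |J| = m+\ell$ with $\ell \geq 0$, then $\|\nu(B,J)\| \leq 2^j N(r-j,\ell)$.
  \end{claim}

  \begin{proof}
    We use induction on $(r-j)+\ell$. If $j = r$ or $\ell = 0$, then $\nu(B,J)$ is a single finite difference of norm $2^j$. Otherwise $J$ is nonempty. Let $x$ be its $<_B$-largest element, and let $J' = J \setminus \{x\}$. Then $\nu(B,J) = \nu(B,J') + \nu(B \cup \{x\},J')$, so
    \[
      \|\nu(B,J)\| \leq 2^j N(r-j,\ell-1) + 2^{j+1} N(r-j-1,\ell) = 2^j N(r-j,\ell)
    \]
    by Proposition \ref{prop: N}.
  \end{proof}

  The case $B = \emptyset$ is the desired estimate. Since $N(r,\ell)$ increases with $\ell$, Remark \ref{remark: kernel} completes the proof.
\end{proof}

\section{Optimality and independence} \label{sec: independence}

We now determine when the operators of Section \ref{sec: nested} are optimal. The following observation reduces the lower bounds to the case $m = r$.

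\begin{lemma} \label{lemma: shift}
  $\eta_k(m,n) \leq \eta_k(m+1,n+1)$.
\end{lemma}

\begin{proof}
  Fix $p \notin \omega_k$, let $X = \omega_k \cup \{p\}$, and let $T' \colon C(\sigma_{m+1}(X)) \to C(\sigma_{n+1}(X))$ be an extension operator. For $g \in C(\sigma_m(\omega_k))$, define $g' \in C(\sigma_{m+1}(X))$ by letting $g'(A) = g(A \setminus \{p\})$ if $p \in A$ and $g'(A) = 0$ otherwise. Then $Tg(A) = T'g'(A \cup \{p\})$ defines an extension operator into $C(\sigma_n(\omega_k))$ with $\|T\| \leq \|T'\|$.
\end{proof}

Clause (2) of the next proposition is the argument used above $\aleph_\omega$ in \cite{AM}; we include it in order to isolate the exact combinatorial hypothesis.

\begin{proposition} \label{prop: lower}
  Suppose that $1 \leq m,k,\ell < \omega$, and let $r = \min(m,k)$.
  \begin{enumerate}
    \item $\eta_k(m,m+\ell) \geq (\ell/r)^r$.
    \item If $(\aleph_k,r,\omega) \to r+\ell$, then $\eta_k(m,m+\ell) = N(r,\ell)$.
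  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $n = r+\ell$. By Lemma \ref{lemma: shift} and Theorem \ref{thm: upper}, it suffices to bound from below the norm of an arbitrary extension operator $T \colon C(\sigma_r(\omega_k)) \to C(\sigma_n(\omega_k))$. Note that, if $\mc{U}$ is a finite family of pairwise disjoint clopen subsets of $\sigma_r(\omega_k)$ and $A \in \sigma_n(\omega_k)$, then $\|T\| \geq \sum_{U \in \mc{U}} |T1_U(A)|$.

  Fix $\eps > 0$. For each $C \in [\omega_k]^{\leq r}$, choose a finite $S(C) \supseteq C$ such that the values of $T\chi_C$ at any two sets with the same trace on $S(C)$ differ by less than $\eps$. Since $T\chi_C(C) = 1$, we have
  \begin{equation} \label{eq: near}
    |T\chi_C(A) - 1| < \eps \quad \text{whenever } A \cap S(C) = C.
  \end{equation}

  For (1), let $A$ be the union of the sets given by Lemma \ref{lemma: boxes} for $q = \lfloor n/r \rfloor \geq \ell/r$. For each of the $q^r$ transversals $B$, we have $A \cap S(B) = B$, and $\chi_B$ is the indicator function of the single point $B$ of $\sigma_r(\omega_k)$. Hence $\|T\| \geq q^r(1-\eps)$.

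  For (2), use Remark \ref{remark: smaller} to find $A \in [\omega_k]^n$ such that $A \cap S(C) = C$ for all $C \in [A]^{\leq r}$. For $D \in [A]^{\leq r}$, let $U_D = \{E \in \sigma_r(\omega_k) \mid E \cap A = D\}$. These clopen sets are pairwise disjoint, and
  \[
    1_{U_D} = \sum_{D \sub C \sub A,\ |C| \leq r} (-1)^{|C \setminus D|} \chi_C.
  \]
  If $|D| = j$, then \eqref{eq: near} shows that $T1_{U_D}(A)$ is within $2^n\eps$ of
  \begin{equation} \label{eq: alternating}
    \sum_{i=0}^{r-j} (-1)^i \binom{n-j}{i} = (-1)^{r-j}\binom{n-j-1}{r-j}.
  \end{equation}
  Summing absolute values and using Proposition \ref{prop: N}, we get $\|T\| \geq N(r,\ell) - 4^n\eps$. In both cases, let $\eps$ tend to $0$.
\end{proof}

We come to the converse, in which a set mapping without large free sets is used to improve the operator.

\begin{lemma} \label{lemma: saving}
  Suppose that $1 \leq m,k < \omega$, $r = \min(m,k)$, and $r < s < \omega$. There are constants $c > 0$ and $M$, depending only on $m$, $r$, and $s$, such that, if $(\aleph_k,r,\omega) \to s$ fails, then
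  \[
    \eta_k(m,n) \leq (1-c)\frac{2^r n^r}{r!} + Mn^{r-1} \quad \text{for all } n > m.
  \]
\end{lemma}

\begin{proof}
  Fix $f \colon [\omega_k]^r \to [\omega_k]^{<\omega}$ with no free set of size $s$. Given a finite $A \sub \omega_k$, call $B \in [A]^r$ \emph{heavy in $A$} if $|f(B) \cap A| > m$. Let $\mu'_A$ be obtained from \eqref{eq: kernel} by omitting the terms $\Delta(B,I_B(A))$ for which $B$ is heavy in $A$.

  If $|A| \leq m$, then nothing is omitted. For fixed $C$, only the finitely many terms with $B \sub C$ contribute to $\mu'_A(\chi_C)$, and whether such a $B$ is heavy depends only on $A \cap (B \cup f(B))$. Hence, as in Theorem \ref{thm: upper}, the family $\langle \mu'_A \rangle$ is an $m$-kernel.

  Suppose that $a = |A| \geq s$. Let $b$ be the number of sets that are heavy in $A$, and let $p$ be the number of pairs $(B,x)$ with $B \in [A]^r$ and $x \in (f(B) \cap A) \setminus B$. Every $s$-element subset of $A$ contains $B \cup \{x\}$ for some such pair, and each pair serves $\binom{a-r-1}{s-r-1}$ such subsets. Therefore
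  \[
    \frac{\binom{a}{r+1}}{\binom{s}{r+1}} = \frac{\binom{a}{s}}{\binom{a-r-1}{s-r-1}} \leq p \leq ab + m\binom{a}{r}.
  \]
  With $c = \big((r+1)\binom{s}{r+1}\big)^{-1}$, this gives $b \geq c\,a^r/r! - O(a^{r-1})$. It follows that
  \[
    \|\mu'_A\| \leq \sum_{j<r} 2^j\binom{a}{j} + 2^r\left(\binom{a}{r} - b\right) \leq (1-c)\frac{2^r a^r}{r!} + Ma^{r-1}
  \]
  for some $M$ depending only on $m$, $r$, and $s$. If $|A| < s$, then $\|\mu'_A\| \leq 3^s$, and we may assume that $M \geq 3^s$. The lemma now follows from Remark \ref{remark: kernel}.
\end{proof}

\begin{theorem} \label{thm: equivalence}
  Suppose that $1 \leq m,k < \omega$, and let $r = \min(m,k)$. The following are equivalent:
  \begin{enumerate}
    \item $(\aleph_k,r,\omega) \to s$ for all $s < \omega$;
    \item $\eta_k(m,n) = N(r,n-m)$ for all $n > m$;
    \item $\limsup_{n \to \infty} \eta_k(m,n)/n^r = 2^r/r!$.
  \end{enumerate}
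\end{theorem}

\begin{proof}
  Proposition \ref{prop: lower} shows that (1) implies (2), and (2) implies (3) by the definition of $N$. If (1) fails, then it fails for some $s > r$, and Lemma \ref{lemma: saving} shows that (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem A]
  Clause (1) combines Theorem \ref{thm: upper} with Proposition \ref{prop: lower}(1). Each hypothesis in clause (2) implies $(\aleph_k,r,\omega) \to r+\ell$, by Fact \ref{fact: free}(2), Fact \ref{fact: free}(1), and Lemma \ref{lemma: initial}, respectively. So Proposition \ref{prop: lower}(2) applies.

  For clause (3), suppose that $r \geq 4$, and let $s = \max(t_k,r+1)$. By Fact \ref{fact: free}(3) and Remark \ref{remark: smaller}, it is consistent that $(\aleph_k,r,\omega) \to s$ fails. The bound in Lemma \ref{lemma: saving} is less than $N(r,n-m)$ for all $n$ beyond a threshold that depends only on $m$, $r$, and $s$. For such $n$, the equality $\eta_k(m,n) = N(r,n-m)$ thus consistently fails. It holds under $\GCH$ by clause (2).
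\end{proof}

When $m \leq k$, the equivalence holds for each $n$ separately.

\begin{proposition} \label{prop: single}
  Suppose that $1 \leq m \leq k < \omega$ and $m < n < \omega$. Then $\eta_k(m,n) = N(m,n-m)$ if and only if $(\aleph_k,m,\omega) \to n$.
\end{proposition}

\begin{proof}
  One direction is Proposition \ref{prop: lower}(2). For the other, suppose that $f \colon [\omega_k]^m \to [\omega_k]^{<\omega}$ has no free set of size $n$. Since $r = m$, the kernel \eqref{eq: kernel} is $\mu_A = \sum_{B \in [A]^{\leq m}} \Delta(B,\emptyset)$. Let $\mc{B}(A) = \{B \in [A]^m \mid f(B) \cap A \not\sub B\}$, and put
  \[
    \mu'_A = \mu_A - 2^{-n}\sum_{B \in \mc{B}(A)} \Delta(B,\emptyset).
  \]
  As before, this is an $m$-kernel. Suppose that $m < a = |A| \leq n$ and $D \in [A]^j$ with $j \leq m$. As in \eqref{eq: alternating}, the mass of $\mu_A$ at $D$ is $(-1)^{m-j}\binom{a-j-1}{m-j}$, a nonzero integer. The subtracted mass at $D$ is $(-1)^{m-j}$ times a number in $[0,1]$. Hence
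  \[
    \|\mu'_A\| = N(m,a-m) - 2^{m-n}|\mc{B}(A)|.
  \]
  If $a = n$, then $\mc{B}(A) \neq \emptyset$. If $a < n$, then $N(m,a-m) \leq N(m,n-m)-2$. Thus $\eta_k(m,n) \leq N(m,n-m) - 2^{m-n}$.
\end{proof}

\section{Distances and projections to $c_0(\omega_k)$} \label{sec: distances}

This section contains the proof of Theorem B. Fix $1 \leq k,n < \omega$, and let
\[
  K = \sigma_n(\omega_k), \qquad V = \sum_{j=0}^{k+1} 2^j\binom{n}{j}.
\]
For the upper bound, we use Lemma \ref{lemma: expansion} at the full depth $k+1$.

\begin{proposition} \label{prop: bm_upper}
  $d(C(K),c_0(\omega_k)) \leq V$.
\end{proposition}

\begin{proof}
  Fix a nested system as in Proposition \ref{prop: nested}. Let $\Lambda$ be the set of pairs $(B,I)$ with $|B|+|I| \leq n$ such that either $|B| \leq k$ and $I = \emptyset$, or $|B| = k+1$ and $I \sub W_B$. By Definition \ref{def: nested}(3), the map $(B,I) \mapsto B \cup I$ is a bijection from $\Lambda$ to $K$. In particular, $|\Lambda| = \aleph_k$.

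  For $g \in C(K)$, let $Rg(B,I) = 2^{-|B|}\Delta(B,I)(g)$. Then $R \colon C(K) \to \ell_\infty(\Lambda)$ has norm at most $1$. Each $B$ occurs in only finitely many elements of $\Lambda$, so $R\chi_C$ has finite support by \eqref{eq: moments}. Hence $R$ maps into $c_0(\Lambda)$.

  For $(B,I) \in \Lambda$, let $u_{B,I} = \chi_B$ if $|B| \leq k$. If $|B| = k+1$, let $u_{B,I}$ be the indicator function of $\{A \in K \mid B \sub A,\ A \cap W_B = I\}$, which is clopen because $W_B$ is finite. For $A \in K$, the pairs with $u_{B,I}(A) = 1$ correspond bijectively to the sets $B \in [A]^{\leq k+1}$. Therefore
  \[
    Uy = \sum_{(B,I) \in \Lambda} 2^{|B|}\, y(B,I)\, u_{B,I}
  \]
  defines an operator $U \colon c_0(\Lambda) \to C(K)$ with $\|U\| \leq V$. Lemma \ref{lemma: expansion}, with $j = k+1$, says that $UR$ is the identity.

  It remains to see that $U$ is injective. Given $y \neq 0$, choose $(B,I)$ in its support with $|B \cup I|$ minimal. Since $u_{B',I'}(A) \neq 0$ implies $B' \cup I' \sub A$, we have $Uy(B \cup I) = 2^{|B|}y(B,I) \neq 0$. So $U$ is an isomorphism with inverse $R$.
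\end{proof}

\begin{theorem} \label{thm: bm_lower}
  Suppose that $n \leq k+1$ or $\beth_{k-1} < \aleph_k$. Then $\|U\|\|U^{-1}\| \geq V$ for every set $\Gamma$ and every isomorphism $U$ from $c_0(\Gamma)$ onto $C(K)$.
\end{theorem}

\begin{proof}
  Assume that $\|U^{-1}\| = 1$. For $\gamma \in \Gamma$, let $u_\gamma$ be the image under $U$ of the $\gamma^{\mathrm{th}}$ unit vector. For $\mu \in C(K)^*$, we have $U^*\mu = \langle \mu(u_\gamma) \mid \gamma \in \Gamma \rangle \in \ell_1(\Gamma)$ and $\|\mu\| \leq \|U^*\mu\| \leq \|U\|\|\mu\|$.

  Fix $\eps > 0$. For each $D \in K$, first choose a finite $\Gamma_D \sub \Gamma$ and then a finite $S(D) \sub \omega_k$ such that
  \begin{itemize}
    \item $\sum_{\gamma \notin \Gamma_D} |u_\gamma(D)| < \eps$;
    \item $\sum_{\gamma \in \Gamma_D} |u_\gamma(E) - u_\gamma(E')| < \eps$ whenever $E \cap S(D) = E' \cap S(D)$.
  \end{itemize}
  Put $S(D) = \emptyset$ for $|D| > n$. There is $A \in [\omega_k]^n$ such that $S(D) \cap A \sub D$ for all $D \in \mc{D} := \mc{D}_k(A)$. If $\beth_{k-1} < \aleph_k$, this is Lemma \ref{lemma: initial}. If $n \leq k+1$, take an $n$-element subset of the $(k+1)$-element set provided by Fact \ref{fact: free}(1) and Remark \ref{remark: smaller}.

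  For $B \in [A]^{\leq k+1}$, let $J_B = \emptyset$ if $|B| \leq k$ and $J_B = \{x \in A \mid x < \min B\}$ if $|B| = k+1$. Put $D_B = B \cup J_B$ and $\Delta_B = \Delta(B,J_B)$. Applying Lemma \ref{lemma: expansion} to the nested system given by the usual order on $A$, we get $\delta_A = \sum_B \Delta_B$. We will use three observations.
  \begin{enumerate}
    \item The map $B \mapsto D_B$ is injective, since $B$ consists of the largest $\min(|D_B|,k+1)$ elements of $D_B$.
    \item Each point mass in $\Delta_B$ is at an element of $\mc{D}$ contained in $D_B$.
    \item If $D \in \mc{D}$ and $B \sub D$, then $D_B \sub D$. Indeed, if $|B| = k+1$ and $D$ is the union of an initial segment $I$ with at most $k$ further points, then $B$ meets $I$, so $J_B \sub I$.
  \end{enumerate}
  Let $v_B = U^*\Delta_B$, so that $\|v_B\| \geq 2^{|B|}$, and let
  \[
    G_B = \bigcup\{\Gamma_D \mid D \in \mc{D},\ D \sub D_B\} \setminus \bigcup\{\Gamma_D \mid D \in \mc{D},\ D_B \not\sub D\}.
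  \]

  \begin{claim}
    The sets $G_B$ are pairwise disjoint, and $\sum_{\gamma \notin G_B} |v_B(\gamma)| \leq 2 \cdot 4^n\eps$ for each $B$.
  \end{claim}

  \begin{proof}
    Suppose that $\gamma \in G_B \cap G_{B'}$. Then $\gamma \in \Gamma_D$ for some $D \in \mc{D}$ with $D \sub D_B$, and $D_{B'} \sub D$ because $\gamma \in G_{B'}$. By symmetry $D_B = D_{B'}$, so $B = B'$ by (1).

    By (2), the part of $v_B$ outside the first union in the definition of $G_B$ has norm at most $2^n\eps$. Now suppose that $D \in \mc{D}$ and $D_B \not\sub D$. By (3), there is $x \in B \setminus D$, and $x \notin S(D)$ by the choice of $A$. Since $\Delta_B$ is a sum of at most $2^n$ terms of the form $\pm(\delta_{E \cup \{x\}} - \delta_E)$, the part of $v_B$ on $\Gamma_D$ has norm at most $2^n\eps$. There are at most $2^n$ such sets $D$, and the estimate follows.
  \end{proof}

  There are at most $2^n$ sets $B$, so the claim yields
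  \[
    \|U\| \geq \|U^*\delta_A\| = \Big\|\sum_B v_B\Big\| \geq \sum_B \|v_B\| - 4 \cdot 8^n\eps \geq V - 4 \cdot 8^n\eps.
  \]
  As $\eps$ was arbitrary, the theorem follows.
\end{proof}

Proposition \ref{prop: bm_upper} and Theorem \ref{thm: bm_lower} give clause (1) of Theorem B. For $k=1$, the hypothesis $\beth_0 < \aleph_1$ is automatic, and $V = 1 + 2n + 4\binom{n}{2} = 2n^2+1$. Proposition \ref{prop: bm_upper} also shows that $C(K)$ is weakly compactly generated, so clause (2) is contained in the following corollary of Theorem A.

\begin{corollary}
  Suppose that $1 \leq k < \omega$, and let $Y$ be the space of functions in $C(\sigma_{k+1}(\omega_k))$ that vanish on $\sigma_k(\omega_k)$. Then $Y$ is isometric to $c_0(\omega_k)$, and the least norm of a projection onto $Y$ is $2^{k+1}$.
\end{corollary}

\begin{proof}
  The sets of size $k+1$ are isolated points, so $Y = c_0([\omega_k]^{k+1})$. Projections $P$ onto $Y$ correspond bijectively to extension operators $T$ from $C(\sigma_k(\omega_k))$ by the formula $Pg = g - T(g \restriction \sigma_k(\omega_k))$. If $|A| = k+1$, then $\|P^*\delta_A\| = 1 + \|T^*\delta_A\|$, since the value of $g$ at $A$ can be changed freely. If $|A| \leq k$, then $P^*\delta_A = 0$ and $\|T^*\delta_A\| = 1$. By Theorem A, the least value of $\|T\|$ is $N(k,1) = 2^{k+1}-1 > 1$, and it is attained by Theorem \ref{thm: upper}. Hence $\|P\| = 1 + \|T\|$, and the least value of $\|P\|$ is $2^{k+1}$.
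\end{proof}

We have not located the least $n$ at which the independence in Theorem A sets in. By Proposition \ref{prop: single}, for $m \leq k$ this is purely a problem about set mappings; for example, $\eta_4(4,7) = 351$ if and only if $(\aleph_4,4,\omega) \to 7$. We also do not know whether the assumption on cardinal arithmetic can be removed from Theorem \ref{thm: bm_lower}.

\begin{question}
  Does $\ZFC$ decide the value of $d(C(\sigma_n(\omega_k)),c_0(\omega_k))$ for all $k,n < \omega$?
\end{question}

\end{document}
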